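# Minimax Rates and the Optimal Bag Size for Kernel Distribution Regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Distribution regression predicts a response from a probability measure that is seen only through a bag of samples. Existing theory gives bag sizes that suffice for the rate of fully observed measures, but not the size that is necessary. We determine the minimax excess risk for $n$ bags of $m$ points over the standard class $\mathcal P(b,c)$. It is of order $n^{-bc/(bc+1)}+(nm)^{-c/(c+1)}$ for the set kernel once $m\ge2$, and for the Gaussian kernel once $m\ge3\log n/\log\log n$. Bags of size $n^{(b-1)/(bc+1)}$ are therefore necessary and sufficient, a factor $n\log n$ below the classical requirement. Feature maps of finite smoothness $h$ add a term $m^{-h}$, which is sharp over such kernels. We also find the exact worst-case rate of the usual ridge estimator for the set kernel, and it is suboptimal. The optimal estimator is built from within-bag $U$-statistics with the diagonal removed.

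## 1 Introduction

In many learning problems, a label belongs to a population of measurements. A patient is described by repeated blood tests, and a district by a survey of its voters. Distribution regression models such data in two stages: first $n$ labelled probability measures are drawn, and then $m$ points from each measure (Póczos et al., 2013; Szabó et al., 2016).

The standard method is kernel ridge regression (KRR) on empirical mean embeddings. If the measures were observed exactly, the optimal rate would be $n^{-bc/(bc+1)}$, where $b$ measures eigenvalue decay and $c$ the smoothness of the target (Caponnetto and De Vito, 2007). Szabó et al. (2016) asked for the exact trade-off between computation and accuracy imposed by the second stage. For Lipschitz feature maps, they proved that bags of size $n^{b(c+1)/(bc+1)}\log n$ preserve the one-stage rate. Bachoc et al. (2025) lowered this exponent for the Gaussian kernel.

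These results, however, are sufficient conditions for one estimator. To our knowledge, no lower bound depending on $m$ is available. It has thus remained open how large the bags must be, which rate is optimal for smaller bags, and whether KRR attains it.

We answer these three questions. Our starting point is the analysis of functional moment estimation by Ding and Li (2026). They form products over distinct points of one group and organize the variance by the overlaps between index tuples. We apply this idea to the covariates of a regression, once inside the feature map and once inside the squared loss.

### 1.1 Problem Formulation

Let $k$ be a measurable kernel on a space $\mathcal X$, with $k(x,x)\le1$ and separable RKHS $H$. We call $k$ the *inner kernel* and write $k_x=k(x,\cdot)$. The mean embedding $\mu_P=\int k_x\,dP(x)$ of a probability measure $P$ lies in the closed unit ball $B$ of $H$.

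Let $(P_i,Y_i)$, $1\le i\le n$, be i.i.d. with law $\rho$, where $Y_i\in\mathbb R$. Given these pairs, the points $X_{ij}\sim P_i$ are independent. We observe
$$
(X_{i1},\dots,X_{im},Y_i),\qquad 1\le i\le n .
$$
The target is $f_\rho(\mu_P)=\mathbb E[Y\mid P]$. As in Szabó et al. (2016) and Bachoc et al. (2025), the error is the excess risk at a fresh measure. We study its minimax value:
$$
\mathcal E(\hat f)=\int\big(\hat f(\mu_P)-f_\rho(\mu_P)\big)^2d\rho,
\qquad
\mathfrak R_{n,m}=\inf_{\hat f}\sup_{\rho\in\mathcal P(b,c)}\mathbb E\,\mathcal E(\hat f).
$$
The infimum is over all estimators. The class $\mathcal P(b,c)$, with $b>1$ and $1<c\le2$, is defined in Section 3 through an *outer kernel* $K$ on $B$.

### 1.2 Our Contributions

The central quantity is
$$
\mathfrak r_{n,m}=n^{-\frac{bc}{bc+1}}+(nm)^{-\frac{c}{c+1}} .
$$
The first term is the price of seeing only $n$ measures. The second is the price of seeing only $nm$ points. Our results are the following.

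- We prove $\mathfrak R_{n,m}\gtrsim\mathfrak r_{n,m}$ for every nondegenerate pair of kernels.
- We construct an estimator that attains this bound without logarithmic loss for polynomial and Gaussian outer kernels, unless the bags are very small. This identifies the critical bag size $n^{(b-1)/(bc+1)}$.
- For $h$-smooth feature maps, we obtain the rate $\mathfrak r_{n,m}+m^{-h}$. For every $h>0$, we exhibit kernels for which this rate is exact.
- For the set kernel, we show that the worst-case rate of ordinary KRR is $n^{-bc/(bc+1)}+m^{-2c/(c+1)}$. No tuning makes it optimal.

### 1.3 Related Work

**Two-stage sampling.** For $h$-Hölder feature maps with $h\le1$, the bag-size exponent of Szabó et al. (2016) is $b(c+1)/(h(bc+1))$. Fang et al. (2020), Mücke (2021) and Mao et al. (2022) refine the analysis or change the algorithm, and their bags remain superlinear in $n$. The closest result is that of Bachoc et al. (2025). They exploit the near-unbiasedness of empirical embeddings and obtain a smaller exponent, which is still at least $\max\{b+bc/2,\,2b-1\}/(bc+1)$. Meunier et al. (2022) treat sliced Wasserstein kernels, Fiedler (2026) classification, and Wang et al. (2026) random features. The dependence on $m$ in these works is through upper bounds.

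**Diagonal removal.** Omitting repeated indices is standard in covariance estimation for functional data (Cai and Yuan, 2010), and Ding and Li (2026) develop it for tensors of every order. Yan and Yao (2026) use it in a ridge estimator that is minimax optimal for discretely observed functional linear regression. For the set kernel, our estimator is the analogue of theirs. Here the feature map may be nonlinear, the within-bag covariance need not be aligned with the covariance of the features, and the resulting rate is different.

**Bias correction and lower bounds.** Replicates are a classical remedy for errors in variables (Fuller, 1987). Cesa-Bianchi et al. (2011) use independent noisy copies to estimate analytic feature maps without bias in online learning. For finite smoothness we use the generalized jackknife (Schucany et al., 1971; Jiao and Han, 2020; Koltchinskii, 2022). Our lower bounds use moment matching (Lepski et al., 1999) and polynomial constructions of limited independence (Joffe, 1974).

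## 2 Preliminaries

### 2.1 Outer Kernels

Write $K(u,u')=\langle\Psi(u),\Psi(u')\rangle$, where $\Psi$ maps $B$ continuously into a separable real Hilbert space $\mathcal H$ and $\|\Psi\|\le\kappa$. The operator $u\otimes u'$ is $w\mapsto\langle w,u'\rangle u$. Constants in $\lesssim$, $\gtrsim$ and $\asymp$ may depend on the kernels and the class parameters, but not on $n$, $m$ or $\rho$.

For $h>0$, put $r=\lceil h\rceil-1$. We call $\Psi$ *$h$-smooth* if its Fréchet derivatives up to order $r$ exist near $B$ and are bounded on $B$, and $D^r\Psi$ is $(h-r)$-Hölder on $B$. We call $\Psi$ a *power series* if
$$
\Psi(u)=\sum_{r\ge0}A_r(u,\dots,u),\qquad\sum_r r\|A_r\|<\infty,
$$
for bounded $r$-linear maps $A_r:H^r\to\mathcal H$.

**Example 1 (Polynomial kernels).** For $\theta\ge0$ and an integer $p\ge1$, the kernel $(\theta+\langle u,u'\rangle)^p$ has $\Psi(u)=(\sqrt\theta,u)^{\otimes p}$. Thus $A_r=0$ for $r>p$. The case $\theta=0$, $p=1$ is the *set kernel*.

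**Example 2 (Gaussian kernels and mixtures).** Let $W$ be an isonormal Gaussian process on $H$. The Gaussian kernel $e^{-\gamma\|u-u'\|^2}$ has the feature map $\Psi(u)=\exp(i\sqrt{2\gamma}\,W(u))$ in complex $L^2$, viewed as a real Hilbert space. For unit vectors, Hölder's inequality gives $\mathbb E\prod_{l\le r}W(e_l)^2\le2^rr!$. Hence, on all of $H$,
$$
\|D^r\Psi(u)\|^2\le(4\gamma)^rr!,\qquad\|A_r\|^2\le(4\gamma)^r/r! .
$$
Mixing over $\gamma$ with a measure that has all moments gives a feature map that is $h$-smooth for every $h$. This covers the Cauchy and inverse multiquadric kernels.

**Example 3 (Exponential kernel).** The kernel $e^{-\gamma\|u-u'\|}$ satisfies $\|\Psi(u)-\Psi(u')\|^2\le2\gamma\|u-u'\|$. Its feature map is $\frac12$-smooth.

### 2.2 Cross-Product KRR Estimator

We first estimate $\Psi(\mu_P)$ from $q$ points of a bag. A *feature estimate* is a statistic $Z=z(X_1,\dots,X_q)\in\mathcal H$ such that, for every $P$,
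$$
\|Z\|\le\kappa_1,\qquad\|\bar\Psi_P-\Psi(\mu_P)\|\le\varepsilon,\qquad\mathbb E_P\|Z-\bar\Psi_P\|^2\le v,\tag{1}
$$
where $\bar\Psi_P=\mathbb E_PZ$. Let $\hat\mu_t=t^{-1}\sum_{j\le t}k_{X_j}$. Let $I_q^r$ be the set of $r$-tuples of distinct indices in $\{1,\dots,q\}$.

**Lemma 1.** *The following statistics satisfy (1), with $\kappa_1$ independent of $q$.*

*(a) If $\Psi$ is a power series, take*
$$
Z=\sum_{r=0}^qU_r,\qquad U_r=\frac1{|I_q^r|}\sum_{\mathbf j\in I_q^r}A_r(k_{X_{j_1}},\dots,k_{X_{j_r}}).
$$
*Then $\varepsilon=\sum_{r>q}\|A_r\|$ and $v\lesssim1/q$.*

*(b) If $\Psi$ is $h$-smooth, let $L=\max\{\lceil h\rceil-1,1\}$, suppose $q\ge L$, and put $s=\lfloor q/L\rfloor$. Take*
$$
Z=\sum_{l=1}^L\omega_l\Psi(\hat\mu_{ls}),\qquad\omega_l=\prod_{1\le j\le L,\ j\ne l}\frac l{l-j}.
$$
*Then $\varepsilon^2\lesssim q^{-h}$ and $v\lesssim q^{-\min\{h,1\}}$.*

Even an unbiased $Z$ produces a biased squared loss, because $Z\otimes Z$ uses each point twice. We therefore multiply residuals computed from disjoint parts of the bag.

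Put $q=\lfloor m/2\rfloor$. Let $\mathcal S$ be a nonempty set of pairs $(\mathbf j,\mathbf l)$ of disjoint tuples in $I_m^q$, closed under swapping. Write $Z_{i\mathbf j}$ for the feature estimate from the points $\mathbf j$ of bag $i$. Consider the objective
$$
\frac1{n|\mathcal S|}\sum_{i=1}^n\sum_{(\mathbf j,\mathbf l)\in\mathcal S}\big(Y_i-\langle w,Z_{i\mathbf j}\rangle\big)\big(Y_i-\langle w,Z_{i\mathbf l}\rangle\big)+\lambda\|w\|^2 ,
$$
and set
$$
\hat T=\frac1{n|\mathcal S|}\sum_{i}\sum_{\mathcal S}Z_{i\mathbf j}\otimes Z_{i\mathbf l},\qquad
\hat\zeta=\frac1{n|\mathcal S|}\sum_{i}\sum_{\mathcal S}Y_iZ_{i\mathbf j}.
$$
The operator $\hat T$ is self-adjoint but need not be positive. If $\hat T\succeq-\lambda/2$, let $\hat w=(\hat T+\lambda)^{-1}\hat\zeta$, which minimizes the objective. Otherwise let $\hat w=0$. The *cross-product estimator* $\hat f_\lambda(u)$ is $\langle\hat w,\Psi(u)\rangle$ clipped to $[-M,M]$, where $M$ is the bound on $|f_\rho|$ given in Section 3.

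Taking all pairs in $\mathcal S$ gives a complete $U$-statistic. Taking one pair and its swap gives a linear system of size $2n$. Our bounds cover both choices.

Ordinary KRR corresponds instead to $q=m$, $Z=\Psi(\hat\mu_m)$ and $\mathbf j=\mathbf l=(1,\dots,m)$. We call it, with the same clipping, the *plug-in estimator*.

## 3 Main Results

Let $T=\mathbb E[\Psi(\mu_P)\otimes\Psi(\mu_P)]$, with eigenvalues $t_1\ge t_2\ge\cdots$. Fix $b>1$, $1<c\le2$ and $\beta,R,\sigma>0$.

**Assumption 1 (The class $\mathcal P(b,c)$).**

(i) $t_j\le\beta j^{-b}$ for all $j$.

(ii) $\mathbb E[Y\mid P]=\langle w_*,\Psi(\mu_P)\rangle$, where $w_*=T^{(c-1)/2}g$ and $\|g\|\le R$.

(iii) $\operatorname{Var}(Y\mid P)\le\sigma^2$.

It follows that $\|w_*\|\le\kappa^{c-1}R$ and $|f_\rho|\le M:=\kappa^cR$.

The next assumption is used only for lower bounds. In all lower bounds, $\beta$ is assumed to exceed a constant that depends only on the kernels and $b$.

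**Assumption 2 (Nondegeneracy).**

(i) There are probability measures $Q_0,Q_1$ such that $\Psi(\mu_{Q_0})$ and $\Psi(\mu_{Q_1})$ are linearly independent, and $\Psi(\mu_{Q_s})\ne0$ for all $Q_s=(1-s)Q_0+sQ_1$, $0\le s\le1$.

(ii) For some $\alpha>0$, some law of $P$ has $\alpha j^{-b}\le t_j\le\beta j^{-b}$ for all $j$.

Part (i) holds for the set kernel when $\dim H\ge2$. It holds for the kernels of Examples 2 and 3 when $k$ is not constant. Part (ii) says that the decay exponent $b$ occurs, which the one-stage lower bound already requires.

**Example 4.** Let $k$ be the Gaussian kernel on $\mathbb R^2$, or $k(x,x')=\mathbf 1\{x=x'\}$ on $\mathbb N$. Then Assumption 2 holds for every $b>1$ and every outer kernel of Examples 1–3.

### 3.1 Main Theorem

**Theorem 2.** *The following bounds hold for all $n,m\ge1$.*

*(a) Under Assumption 2, $\mathfrak R_{n,m}\gtrsim\mathfrak r_{n,m}$. The bound $\mathfrak R_{n,m}\gtrsim(nm)^{-c/(c+1)}$ needs only Assumption 2(i).*

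*(b) If $K$ is polynomial of degree $p$ and $m\ge2p$, then $\mathfrak R_{n,m}\lesssim\mathfrak r_{n,m}$.*

*(c) If $K$ is Gaussian and $k$ is not constant, then for some constant $C$,*
$$
(Cm)^{-cm}\lesssim\mathfrak R_{n,m}\lesssim\mathfrak r_{n,m}+(C/m)^{m/2}.
$$

*(d) If $\Psi$ is $h$-smooth, then $\mathfrak R_{n,m}\lesssim\mathfrak r_{n,m}+m^{-h}$. For every $h>0$ there is a fixed pair of kernels, with $h$-smooth $\Psi$, for which*
$$
\mathfrak R_{n,m}\asymp n^{-\frac{bc}{bc+1}}+(nm)^{-\frac c{c+1}}+m^{-h}.
$$

The upper bounds are attained by the cross-product estimator with $\lambda$ as in (2) below. If $m$ is too small for Lemma 1 to apply, they are of constant order and $\hat f=0$ attains them. All lower bounds use bounded responses.

In (c), the last term is at most $1/n$ when $n$ is large and $m\ge3\log n/\log\log n$. The lower bound in (c) shows that bounded bags rule out uniform consistency for the Gaussian kernel. For the set kernel, two points per bag are enough.

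Caponnetto and De Vito (2007) also impose $t_j\ge\alpha j^{-b}$ on every member of the class. This restriction does not remove the second term.

**Proposition 3 (Two-sided decay).** *Let $k$ be Gaussian on $\mathbb R^2$, and let $K$ be the set kernel or the Gaussian kernel. For some $\alpha>0$, Theorem 2(a) holds on the subclass of $\mathcal P(b,c)$ where $t_j\ge\alpha j^{-b}$ for all $j$.*

## 4 Discussion

### 4.1 Consequences for the Bag Size

The second term of $\mathfrak r_{n,m}$ is at most the first exactly when $nm\ge n^{b(c+1)/(bc+1)}$. Thus, up to a logarithm, the number of points that Szabó et al. (2016) require in each bag is needed only in total.

**Corollary 4.** *Suppose Assumption 2 holds and $\Psi$ is $h$-smooth for some $h\ge bc/(b-1)$, as in Examples 1 and 2. For a sequence $m=m(n)$,*
$$
\mathfrak R_{n,m}\lesssim n^{-\frac{bc}{bc+1}}\quad\text{if and only if}\quad m\gtrsim n^{\frac{b-1}{bc+1}} .
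$$

This follows from parts (a) and (d) of Theorem 2. A particular rough kernel can do better than the worst case in (d), as the exponential kernel shows.

**Proposition 5 (Exponential kernel).** *If $K$ is exponential and $k$ is not constant, then for every fixed $\eta>0$,*
$$
n^{-\eta}m^{-c/2}\lesssim\mathfrak R_{n,m}\lesssim n^{-\frac{bc}{bc+1}}+m^{-c/2}.
$$

The table lists the critical exponent $a$, which is the least value for which $m\asymp n^a$ gives the one-stage rate.

| Outer kernel | Sufficient in Szabó et al. (2016) | Critical exponent |
|---|---|---|
| Polynomial, Gaussian, Cauchy, inverse multiquadric | $\frac{b(c+1)}{bc+1}$ | $\frac{b-1}{bc+1}$ |
| Exponential | $\frac{2b(c+1)}{bc+1}$ | $\frac{2b}{bc+1}$ |
| Worst $h$-smooth | $\frac{b(c+1)}{\min\{h,1\}(bc+1)}$ | $\frac{\max\{b-1,\ bc/h\}}{bc+1}$ |

### 4.2 Suboptimality of the Plug-in Estimator

**Proposition 6.** *If $\Psi$ is $2$-smooth, the plug-in estimator with $\lambda$ as in (2) satisfies*
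$$
\sup_{\rho\in\mathcal P(b,c)}\mathbb E\,\mathcal E(\hat f_\lambda)\lesssim n^{-\frac{bc}{bc+1}}+m^{-\frac{2c}{c+1}}.
$$
*For the set kernel under Assumption 2, and for $m$ larger than a constant, the reverse inequality holds for every choice of $\lambda>0$, including data-dependent ones.*

The critical exponent of the plug-in estimator is thus $b(c+1)/(2(bc+1))$ for the set kernel, and at most this for the Gaussian kernel. For $b=c=2$, the exponent of Szabó et al. is $6/5$ and that of Bachoc et al. is at least $4/5$. Proposition 6 gives $3/5$ for the same estimator, while the optimal exponent is $1/5$.

### 4.3 Other Embeddings and Test Bags

The upper-bound argument uses the embedding only through (1). Consider any Hilbertian embedding whose empirical version from $q$ points has bias $O(1/q)$ and mean squared error $O(1/q)$. This follows from the near-unbiased condition of Bachoc et al. (2025), which they verify for Sinkhorn and sliced Wasserstein embeddings. For the Gaussian outer kernel, Taylor's formula and Example 2 give $\varepsilon,v\lesssim1/q$. By Proposition 7 below, $m\gtrsim n^{\max\{b-1,\,bc/2\}/(bc+1)}$ then suffices. We do not claim optimality for these embeddings.

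Our bag sizes concern the training data. If the test measure is also replaced by a bag of $m'$ points, the risk bound acquires the term $O(m'^{-\min\{h,1\}})$; see Remark 8.

## 5 Proofs

### 5.1 Proof Overview

Section 5.2 bounds the risk in terms of $\varepsilon$ and $v$. For the cross-product estimator, within-bag noise averages over the bags and costs $v/(n\lambda)$. For the plug-in estimator, it also causes a squared bias $v^2/\lambda$, which does not average out.

Section 5.3 proves the lower bound $\mathfrak r_{n,m}$. Two measures at distance $\delta$ can carry regression values of order $\pm\delta^c$, and the data then contain information of order $nm\delta^{2c+2}$ about the sign. Section 5.4 treats the two terms that persist as $n\to\infty$. Appendix A states the standard inequalities we use, and Appendix B contains the remaining proofs.

### 5.2 Upper Bounds

Let $\iota=0$ for the cross-product estimator and $\iota=1$ for the plug-in estimator. Define
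$$
\varepsilon_*=\sup_P|\langle w_*,\bar\Psi_P-\Psi(\mu_P)\rangle|\le\kappa^{c-1}R\,\varepsilon .
$$

**Proposition 7.** *Suppose (1) and Assumption 1 hold, and let*
$$
\lambda=\max\Big\{n^{-\frac b{bc+1}},\ (v/n)^{\frac1{c+1}},\ \varepsilon^2,\ \iota\,v^{\frac2{c+1}}\Big\}.\tag{2}
$$
*Then $\mathbb E\,\mathcal E(\hat f_\lambda)\lesssim\lambda^c+\varepsilon_*^2$.*

*Proof.* Write $\Psi=\Psi(\mu_P)$ and $\bar\Psi=\bar\Psi_P$. Let $(Z,Z')$ be the two feature estimates of one bag for one pair in $\mathcal S$. Given $P$, they are independent if $\iota=0$ and equal if $\iota=1$. Put
$$
\bar T=\mathbb E[\bar\Psi\otimes\bar\Psi],\qquad\Gamma=\mathbb E[(Z-\bar\Psi)\otimes(Z-\bar\Psi)],\qquad G=\bar T+\iota\Gamma+\lambda .
$$
Then $\mathbb E\hat T+\lambda=G$ and $\|\Gamma\|\le v$.

*Step 1: comparison of operators.* By (1), $T\preceq2\bar T+2\varepsilon^2$. Since $\varepsilon^2\le\lambda$,
$$
T+\lambda\preceq3G,\qquad G^{-1}\preceq3(T+\lambda)^{-1}.\tag{3}
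$$
Let
$$
\mathcal N=\sum_j\frac{t_j}{t_j+\lambda}\le\int_0^\infty\frac{dx}{1+\lambda x^b/\beta}\lesssim\lambda^{-1/b},\qquad\mathcal D=1+\mathcal N+\frac v\lambda .
$$
The choice (2) gives $\mathcal D/n\lesssim\lambda^c$. Writing $Z=\Psi+(Z-\Psi)$ and using (3), we get
$$
\mathbb E\|G^{-1/2}Z\|^2\le6\mathcal N+6(\varepsilon^2+v)/\lambda\le6\mathcal D.\tag{4}
$$

*Step 2: concentration.* We have $G^{-1/2}\hat TG^{-1/2}=n^{-1}\sum_iV_i$ with i.i.d. summands
$$
V_i=|\mathcal S|^{-1}\sum_{\mathcal S}G^{-1/2}Z_{i\mathbf j}\otimes G^{-1/2}Z_{i\mathbf l},\qquad\|V_i\|_{HS}\le\kappa_1^2/\lambda .
$$
As in the averaging argument of Hoeffding (1963), Jensen's inequality reduces the second moment to that of a single pair. So (4) gives $\mathbb E\|V_i\|_{HS}^2\le6\mathcal D\kappa_1^2/\lambda$. Let
$$
\Omega=\big\{\|G^{-1/2}(\hat T-\mathbb E\hat T)G^{-1/2}\|_{HS}\le\tfrac12\big\}.
$$
Apply Lemma 10 in the space of Hilbert–Schmidt operators. Since $c>1$,
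$$
\mathbb P(\Omega^c)\le2\exp\Big(-\frac{n\lambda}{51\kappa_1^2\mathcal D}\Big)\le2\exp(-\lambda^{1-c}/C)\lesssim\lambda^c .
$$
Clipping ensures $\mathcal E(\hat f_\lambda)\le4M^2$, so $\Omega^c$ contributes $O(\lambda^c)$.

*Step 3: error decomposition.* On $\Omega$ we have $\hat T+\lambda\succeq G/2\succeq\lambda/2$. Hence
$$
\hat w-w_*=(\hat T+\lambda)^{-1}(\bar\xi-\lambda w_*),
$$
where $\bar\xi=n^{-1}\sum_i\xi_i$ and
$$
\xi_i=|\mathcal S|^{-1}\sum_{\mathcal S}\big(Y_i-\langle w_*,Z_{i\mathbf l}\rangle\big)Z_{i\mathbf j}.
$$
Clipping cannot increase the error. Thus, on $\Omega$, (3) yields
$$
\mathcal E(\hat f_\lambda)\le3\|G^{1/2}(\hat w-w_*)\|^2\le12\|G^{-1/2}(\bar\xi-\lambda w_*)\|^2.\tag{5}
$$
By independence of the bags,
$$
\mathbb E\|G^{-1/2}(\bar\xi-\lambda w_*)\|^2\le\frac1n\mathbb E\|G^{-1/2}\xi_1\|^2+\|G^{-1/2}(\mathbb E\xi_1-\lambda w_*)\|^2.\tag{6}
$$

*Step 4: variance.* Given $P$ and the bag, the second moment of $Y-\langle w_*,Z'\rangle$ is at most $\sigma^2+(\kappa+\kappa_1)^2\|w_*\|^2$. By Jensen's inequality and (4), the first term on the right of (6) is $O(\mathcal D/n)=O(\lambda^c)$.

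*Step 5: bias.* Conditioning on $P$ gives
$$
\mathbb E\xi_1=\mathbb E\big[\langle w_*,\Psi-\bar\Psi\rangle\bar\Psi\big]-\iota\Gamma w_* .
$$
For a unit vector $e$, the Cauchy–Schwarz inequality and $\bar T\preceq G$ give
$$
\big|\mathbb E\big[\langle w_*,\Psi-\bar\Psi\rangle\langle G^{-1/2}e,\bar\Psi\rangle\big]\big|\le\varepsilon_* .
$$
Next, $\iota\|G^{-1/2}\Gamma w_*\|\le\iota v\|w_*\|/\sqrt\lambda\lesssim\lambda^{c/2}$ by (2). Finally, by (3) and $1<c\le2$,
$$
\lambda^2\|G^{-1/2}w_*\|^2\le3R^2\lambda^2\sup_{t\ge0}\frac{t^{c-1}}{t+\lambda}\le3R^2\lambda^c .
$$
So the second term on the right of (6) is $O(\lambda^c+\varepsilon_*^2)$. Together with (5), this proves the claim. ∎

**Remark 8.** Since $G\succeq\lambda$ and $\varepsilon_*^2\lesssim\lambda\lesssim1$, the proof also gives $\mathbb E[\|\hat w\|^2\mathbf 1_\Omega]\lesssim1$. Evaluating $\hat f_\lambda$ at an independent test embedding $\hat\mu_{m'}$ therefore adds $O(\mathbb E\|\Psi(\hat\mu_{m'})-\Psi(\mu_P)\|^2)$ to the bound. For $h$-smooth $\Psi$, this is $O(m'^{-\min\{h,1\}})$.

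*Proof of the upper bounds in Theorem 2.* For $\iota=0$, Proposition 7 gives
$$
\mathfrak R_{n,m}\lesssim n^{-\frac{bc}{bc+1}}+(v/n)^{\frac c{c+1}}+\varepsilon^2 .
$$
For (b), Lemma 1(a) gives $v\lesssim1/m$, and $\varepsilon=0$ because $q\ge p$.

For (c), Lemma 1(a) and Example 2 give $v\lesssim1/m$ and
$$
\varepsilon^2\lesssim(4\gamma)^{q+1}/(q+1)!\lesssim(C/m)^{m/2}.
$$

For (d), apply Lemma 1(b). The case $h\ge1$ is immediate. If $h<1$, the weighted arithmetic–geometric mean inequality gives $(v/n)^{c/(c+1)}\le n^{-c}+v\lesssim n^{-1}+m^{-h}$. ∎

### 5.3 The Two Sampling Terms

For a regression function with $|f|\le\sigma/2$, we use *binary responses* $Y\in\{\pm\sigma\}$ with
$$
\mathbb P(Y=y\mid P)=\tfrac12\big(1+yf(\mu_P)/\sigma^2\big).
$$
They satisfy Assumption 1(iii). The next lemma places alternating signs along a segment of measures.

**Lemma 9.** *Let $r\ge1$, $s_0\in(0,1)$ and $\delta>0$, with $s_j=s_0+j\delta\le1$ for $0\le j\le r$. Let $P=Q_{s_j}$ with probability $\pi_j=2^{-r}\binom rj$, and suppose this law satisfies Assumption 1(i). Let $\tau>0$ be a lower bound on the eigenvalues of the Gram matrix $\big(K(\mu_{Q_{s_j}},\mu_{Q_{s_l}})\big)_{j,l}$. If $0<a\le\min\{\sigma/2,\,R(2^{-r}\tau)^{c/2}\}$ and*
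$$
\frac{2^{r+3}na^2}{\sigma^2}\sum_{i=r}^m\binom mi\Big(\frac{r^2\delta^2}{s_0(1-s_0)}\Big)^i\le1,\tag{7}
$$
*then $\mathfrak R_{n,m}\ge a^2/8$.*

*Proof.* Use binary responses with $f_\pm(\mu_{Q_{s_j}})=\pm(-1)^ja$. The $r+1$ features are linearly independent, so $f_\pm=\langle w_\pm,\Psi\rangle$ for some $w_\pm$ in their span. On this span $T\succeq2^{-r}\tau$, and $\|T^{1/2}w_\pm\|=a$. Hence
$$
\|T^{-(c-1)/2}w_\pm\|\le(2^{-r}\tau)^{-c/2}a\le R,
$$
and both laws belong to $\mathcal P(b,c)$.

Reveal for each point whether it came from $Q_0$ or $Q_1$. The data are generated from these labels and the responses by a fixed Markov kernel, so it suffices to compare the laws of the labels and responses. Let $\nu_j$ be the mass function of $\mathrm{Bernoulli}(s_j)^{\otimes m}$. For one bag, the two laws are
$$
p_\pm(x,y)=\frac12\sum_j\pi_j\nu_j(x)\Big(1\pm(-1)^j\frac{ay}{\sigma^2}\Big),\qquad x\in\{0,1\}^m,\ y\in\{\pm\sigma\}.
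$$
Since $p_-\ge\pi_0\nu_0/4$,
$$
\chi^2(p_+,p_-)\le\frac{2^{r+3}a^2}{\sigma^2}\sum_x\frac{\big(\sum_j(-1)^j\pi_j\nu_j(x)\big)^2}{\nu_0(x)} .
$$
We have $\sum_x\nu_j\nu_l/\nu_0=\big(1+jl\delta^2/(s_0(1-s_0))\big)^m$. The sum over $x$ therefore equals
$$
\sum_{i=0}^m\binom mi\Big(\frac{\delta^2}{s_0(1-s_0)}\Big)^i\Big(\sum_j(-1)^j\pi_jj^i\Big)^2 .
$$
The innermost sum is a multiple of an $r$-th finite difference of $j^i$, so it vanishes for $i<r$. Its absolute value is always at most $r^i$. By (7), the divergence of the full data is at most $n\chi^2(p_+,p_-)\le1$. Apply Lemma 11 with $J=1$. ∎

*Proof of Theorem 2(a).* We begin with the second term. Let $\psi(s)=\Psi(\mu_{Q_s})$. By continuity, $\|\psi\|$ is bounded below on $[0,1]$. Also, for some $\eta\in(0,1/2)$, the lines through $\psi(\eta)$ and $\psi(1-\eta)$ form an angle $\vartheta>0$.

Divide $[\eta,1-\eta]$ into $J=\lceil(nm)^{1/(2c+2)}\rceil$ equal intervals. The angle between lines is a metric. So one interval $[s_0,s_1]$ has endpoints whose lines form an angle of at least $\vartheta/J$. The Gram matrix of $\psi(s_0),\psi(s_1)$ has determinant $\gtrsim J^{-2}$ and trace at most $2\kappa^2$. We may thus take $\tau\asymp J^{-2}$.

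Apply Lemma 9 with $r=1$, $\delta\le1/J$ and $a=a_0J^{-c}$. Assumption 1(i) holds once $\beta\ge2^b\kappa^2$. The left side of (7) is $O(a_0^2nmJ^{-2c-2})=O(a_0^2)$. For a small constant $a_0$, we obtain
$$
\mathfrak R_{n,m}\gtrsim J^{-2c}\asymp(nm)^{-c/(c+1)}.
$$

The first term is the one-stage bound of Caponnetto and De Vito (2007), and we include its short proof. Take the law in Assumption 2(ii). With $e_j$ the eigenvectors of $T$, the functions $\phi_j=t_j^{-1/2}\langle e_j,\Psi\rangle$ are orthonormal. Put
$$
J=\lceil n^{1/(bc+1)}\rceil,\qquad a=a_0J^{-(bc+1)/2},\qquad f_\omega=a\sum_{j\le J}\omega_j\phi_j,\quad\omega\in\{\pm1\}^J .
$$
Then $\|g\|^2=a^2\sum_{j\le J}t_j^{-c}\le a_0^2\alpha^{-c}$. For small $a_0$, this gives $\|g\|\le R$ and $|f_\omega|\le\kappa^c\|g\|\le\sigma/2$. Use binary responses and reveal the $P_i$. Neighbouring hypotheses have divergence at most $16na^2/(3\sigma^2)\le1$. Lemma 11 gives $\mathfrak R_{n,m}\gtrsim Ja^2\asymp n^{-bc/(bc+1)}$. ∎

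### 5.4 The Identifiability Terms

*Proof of the lower bound in Theorem 2(c).* Choose $Q_0,Q_1$ with distinct embeddings. In Lemma 9 take $r=m+1$, $s_0=1/2$ and $\delta=1/(2r)$, so that the sum in (7) is empty. Put $x_j=j/r$ and $\gamma'=\gamma\|\mu_{Q_1}-\mu_{Q_0}\|^2/4$. The Gram matrix $\mathsf K$ has entries
$$
e^{-\gamma'(x_j-x_l)^2}=\sum_{i\ge0}\frac{(2\gamma')^i}{i!}\,x_j^ie^{-\gamma'x_j^2}\,x_l^ie^{-\gamma'x_l^2}.
$$
Each term is a positive semidefinite matrix of rank at most one. Hence $t_j\le\sum_{i\ge j-1}(2\gamma')^i/i!\lesssim j^{-b}$, uniformly in $m$.

For $y\in\mathbb R^{r+1}$, let $M_i=\sum_jy_je^{-\gamma'x_j^2}x_j^i$, so that $y^\top\mathsf Ky=\sum_i(2\gamma')^iM_i^2/i!$. The coefficients of the $j$-th Lagrange polynomial for the nodes $x_0,\dots,x_r$ have $\ell^1$ norm at most
$$
\prod_{l\ne j}\frac{1+x_l}{|x_j-x_l|}\le\frac{(2r)^r}{j!\,(r-j)!}\le(4e)^r .
$$
Thus $|y_j|\le e^{\gamma'}(4e)^r\max_{i\le r}|M_i|$ for every $j$, and we may take $\tau=C^{-r}/r!$. Lemma 9 with the largest admissible $a$ gives the claim, after enlarging $C$. ∎

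*Proof of the lower bound in Theorem 2(d).* Let $N$ range over $2,4,8,\dots$, and let $\mathbb F_N$ be the field with $N$ elements. Take
$$
\mathcal X=\mathbb N\sqcup\{\star\}\sqcup\bigsqcup_N\mathbb F_N^2,\qquad k(x,x')=\mathbf 1\{x=x'\},\qquad H=\ell^2(\mathcal X).
$$
For a polynomial $F$ over $\mathbb F_N$ of degree at most $N/2$, let
$$
P_F=\frac12\delta_\star+\frac1{2N}\sum_{x\in\mathbb F_N}\delta_{(x,F(x))},\qquad u_F=\mu_{P_F}.
$$
Two distinct such polynomials over $\mathbb F_N$ differ at no fewer than $N/2$ points, so $\|u_F-u_{F'}\|^2\ge1/(4N)$. Over different fields, the squared distance is $1/(4N)+1/(4N')$. The closed balls with centres $u_F$ and radii $\varrho_N=1/(8\sqrt N)$ are therefore disjoint.

Fix $\chi\in C^\infty(\mathbb R)$ with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$. Define
$$
\varphi(u)=2u(\star)+\sum_N\ \sum_{F\text{ monic of degree }N/2}\varrho_N^h\,\chi\Big(\frac{\|u-u_F\|^2}{\varrho_N^2}\Big),\qquad\Psi(u)=\big(u|_{\mathbb N},\varphi(u)\big).
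$$
Let $r=\lceil h\rceil-1$. The $j$-th derivative of a bump is $O(\varrho_N^{h-j})$, and the bumps have disjoint supports. So the series over $N$ and its first $r$ derivatives converge uniformly. Between two points $u,u'$, the $r$-th derivative of a bump changes by at most
$$
C\min\{\varrho_N^{h-r},\ \varrho_N^{h-r-1}\|u-u'\|\}\le C\|u-u'\|^{h-r}.
$$
At most two bumps contribute for a given pair of points. Hence $\Psi$ is $h$-smooth.

For measures on $\mathbb N$, we have $\varphi=0$ and $K$ is the set kernel. Example 4 and part (a) give $\mathfrak R_{n,m}\gtrsim\mathfrak r_{n,m}$.

Now choose $N$ with $m\le N/2<2m$, and put $\epsilon=\varrho_N^h$. For $\theta\in\{1/4,3/4\}$, let $P=P_F$ with $F$ random. Its coefficient of degree $N/2$ is $S\sim\mathrm{Bernoulli}(\theta)$, and its $N/2$ lower coefficients are independent and uniform. Then $\Psi(u_F)=(0,1+S\epsilon)$, so $T$ has rank one with eigenvalue in $[1,4]$. Use binary responses with
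$$
f_\theta(u_F)=a\,\frac{1+S\epsilon}{1+\theta\epsilon},\qquad a=\min\{R,\sigma/4\}.
$$
Both laws belong to $\mathcal P(b,c)$ once $\beta\ge4$.

Given $S$, the values of $F$ at any $N/2$ distinct points are independent and uniform. Since $m\le N/2$, the bag is independent of $(S,Y)$, and its law does not depend on $\theta$. The response is binary with mean $a$ for both values of $\theta$. So the data have the same law under the two hypotheses.

Under both hypotheses, the event $S=0$ has probability at least $1/4$, and the conditional law of $P$ on this event is the same. There, $f_{1/4}-f_{3/4}\ge a\epsilon/8$. Every estimator therefore has risk at least $\frac14(a\epsilon/16)^2\asymp m^{-h}$ under one hypothesis. ∎

## 6 Conclusion

For the standard smooth kernels, and unless the bags are very small, the second sampling stage affects the minimax risk only through the total number of points. The critical bag size is $n^{(b-1)/(bc+1)}$. Ordinary KRR does not reach it for the set kernel, whereas a loss built from disjoint parts of each bag does. For rougher kernels, a separate identifiability term can dominate.

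Our results concern scalar responses and the well-specified range $1<c\le2$, and the tuning uses $b$ and $c$. The misspecified case and adaptation are left open. So are the exact size of the superexponential term in Theorem 2(c) and the factor $n^{-\eta}$ in Proposition 5.

## Appendix A. Concentration and Testing Inequalities

The first lemma is the Bernstein form of Pinelis (1994, Theorem 3.4).

**Lemma 10.** *Let $\xi_1,\dots,\xi_n$ be i.i.d. centered elements of a separable Hilbert space, with $\|\xi_i\|\le\Lambda$ and $\mathbb E\|\xi_i\|^2\le s^2$. Then, for $x>0$,*
$$
\mathbb P\Big(\Big\|\frac1n\sum_i\xi_i\Big\|\ge x\Big)\le2\exp\Big(-\frac{nx^2}{2(s^2+\Lambda x/3)}\Big).
$$

Take $\Lambda=2$ and $s=1$, and integrate the tail over $x\le2$. For every fixed $a>0$, uniformly in $P$, this gives
$$
\mathbb E_P\|\hat\mu_t-\mu_P\|^a\lesssim t^{-a/2}.\tag{8}
$$

The second lemma is Assouad's lemma combined with Pinsker's inequality (Tsybakov, 2009, Theorem 2.12).

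**Lemma 11.** *Consider models indexed by $\omega\in\{\pm1\}^J$ with a common law of $P$. Let their regression functions be $a\sum_j\omega_j\phi_j$, with $\phi_j$ orthonormal under that law. Suppose the Kullback–Leibler divergence between the data laws is at most $1$ whenever two indices differ in one coordinate. Then every estimator has risk at least $Ja^2/8$ for some $\omega$.*

## Appendix B. Omitted Proofs

**Proof of Lemma 1.** Write $\mu=\mu_P$.

(a) Distinct indices give $\mathbb E_PU_r=A_r(\mu,\dots,\mu)$, and $\|U_r\|\le\|A_r\|$. This gives $\kappa_1$ and $\varepsilon$. Expand the variance of $U_r$ over pairs of tuples. Disjoint pairs contribute zero. Overlapping pairs form a fraction at most $r^2/q$ of all pairs, and each has covariance at most $\|A_r\|^2$. Minkowski's inequality gives $v=q^{-1}(\sum_rr\|A_r\|)^2$.

(b) The $\omega_l$ are the Lagrange weights for extrapolating to zero from the nodes $1/(ls)$. Hence
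$$
\sum_l\omega_l=1,\qquad\sum_l\omega_l(ls)^{-i}=0\quad(1\le i\le L-1).\tag{9}
$$
With $r=\lceil h\rceil-1\le L$, Taylor's formula gives
$$
\Psi(\hat\mu_t)=\Psi(\mu)+\sum_{j=1}^r\frac1{j!}D^j\Psi(\mu)[\hat\mu_t-\mu,\dots,\hat\mu_t-\mu]+O(\|\hat\mu_t-\mu\|^h).
$$
Expand the $j$-th term over index tuples, and group the tuples by their pattern of equal indices. A pattern in which some index occurs once has mean zero. Any other pattern has $i$ distinct indices, with $1\le i\le j/2$. It contributes $t(t-1)\cdots(t-i+1)/t^j$ times a vector that does not depend on $t$.

The mean of the sum over $j$ is thus a polynomial in $1/t$ of degree at most $L-1$ with no constant term. It is cancelled by (9). By (8), the remainder gives $\varepsilon\lesssim s^{-h/2}\asymp q^{-h/2}$. Finally,
$$
\|Z-\Psi(\mu)\|\lesssim\sum_l\|\hat\mu_{ls}-\mu\|^{\min\{h,1\}},
$$
so (8) also gives the bound on $v$. We may take $\kappa_1=\kappa\sum_l|\omega_l|$. ∎

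**Proof of Example 4.** For Assumption 2(i), take two distinct Dirac measures.

For (ii), let $P=\delta_{x_j}$ with probability $p_j\propto j^{-b}$. Here $x_j=j$ on $\mathbb N$, and $x_j=(0,j\Lambda)$ on $\mathbb R^2$ with $\Lambda$ large. In each case $K(k_x,k_{x'})=\Phi(k(x,x'))$, where $\Phi$ is Lipschitz near $0$ and $\Phi(1)>\Phi(0)\ge0$. The Gram matrix is
$$
\mathsf K=\Phi(0)\mathbf 1\mathbf 1^\top+(\Phi(1)-\Phi(0))I+E .
$$
For large $\Lambda$, the absolute row sums of the symmetric matrix $E$ are at most $(\Phi(1)-\Phi(0))/2$. On $\mathbb N$, $E=0$.

With $\Pi=\operatorname{diag}(p_j)$, the nonzero eigenvalues of $T$ are those of $\Pi^{1/2}\mathsf K\Pi^{1/2}$. Apart from a positive term of rank at most one, this operator lies between two positive multiples of $\Pi$. Hence $t_j\asymp j^{-b}$. ∎

**Proof of Proposition 3.** The proof of the first term already uses a law with two-sided decay. For the second term, take
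$$
Q_0=\delta_{(-1,0)},\qquad Q_1=\delta_{(1,0)},\qquad\delta=\tfrac12(nm)^{-1/(2c+2)},\qquad s_0=\tfrac{1-\delta}2,\quad s_1=\tfrac{1+\delta}2 .
$$
Mix each of the two models of Lemma 9 ($r=1$), with equal weights, with the law from the proof of Example 4. Give this added component binary responses of mean zero, and let $T_0$ be its covariance operator. Then $T-T_0/2$ is positive and has rank two. Weyl's inequalities give $t_j\asymp j^{-b}$, uniformly in $\delta$.

Let $\psi_j=\Psi(\mu_{Q_{s_j}})$ and $d=\psi_0-\psi_1$, so that $\|d\|\asymp\delta$. Reflection in the second coordinate axis preserves $k$, swaps $Q_{s_0}$ and $Q_{s_1}$, and fixes the points $x_j$. Hence $d$ is orthogonal to $\psi_0+\psi_1$ and to all features of the added component. It follows that $Td=\|d\|^2d/8$.

The regression functions are represented by $w_\pm=\pm2ad/\|d\|^2$, and $\|T^{-(c-1)/2}w_\pm\|\asymp a\delta^{-c}$. So $a=a_0\delta^c$ is admissible for a small constant $a_0$. By convexity, the common component does not increase the divergence, which is $O(nma^2\delta^2)\le1$ by the proof of Lemma 9. Lemma 11 gives the lower bound $a^2/8\asymp(nm)^{-c/(c+1)}$. ∎

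**Proof of Proposition 5.** For the upper bound, the case $m=1$ is trivial. Otherwise take $Z=\Psi(\hat\mu_q)$. Since $\mathbb E_P\|\hat\mu_q-\mu_P\|\le q^{-1/2}$, condition (1) holds with $\varepsilon^2=v=2\gamma q^{-1/2}$.

Let $\Delta=\bar\Psi_P-\Psi(\mu_P)$. The function $K(u,\cdot)$ is $\gamma$-Lipschitz, so $|\langle\Psi(u),\Delta\rangle|\le\gamma q^{-1/2}$ for every $u$. Hence $\|T^{1/2}\Delta\|\le\gamma q^{-1/2}$. Hölder's inequality in the eigenbasis of $T$ gives
$$
|\langle w_*,\Delta\rangle|\le R\|T^{(c-1)/2}\Delta\|\le R\|T^{1/2}\Delta\|^{c-1}\|\Delta\|^{2-c}\lesssim m^{-c/4}.
$$
Now apply Proposition 7, and use $(v/n)^{c/(c+1)}\le v^c+1/n$.

For the lower bound, fix an integer $r\ge c/(2\eta)$, and choose $Q_0,Q_1$ with distinct embeddings. In Lemma 9 take $s_0=1/2$ and $\delta=\delta_0m^{-1/2}n^{-1/(2r)}$. Choose $\delta_0\le1/(4r)$ so small that $4\gamma r\delta_0\le(r+1)^{-b}$. The operator $T$ has rank $r+1$, with $t_1\le1$ and
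$$
t_2\le\mathbb E\|\Psi(\mu_P)-\Psi(\mu_{Q_{s_0}})\|^2\le4\gamma r\delta .
$$
So Assumption 1(i) holds for $\beta\ge1$.

The Gram matrix is $(\varrho^{|j-l|})$, with $\varrho=\exp(-\gamma\delta\|\mu_{Q_1}-\mu_{Q_0}\|)$. Its eigenvalues are at least the minimum of its symbol, the Poisson kernel. We may thus take $\tau=(1-\varrho)/(1+\varrho)\asymp\delta$. The sum in (7) is at most
$$
\sum_{i\ge r}(4mr^2\delta^2)^i\le\sum_{i\ge r}\big(n^{-1/r}/4\big)^i\le1/n .
$$
Hence $a=a_0\delta^{c/2}$ is admissible for a small $a_0$ depending on $r$. This gives $\mathfrak R_{n,m}\gtrsim\delta^c\gtrsim n^{-\eta}m^{-c/2}$. ∎

**Proof of Proposition 6.** For $h=2$ and $q=m$, the statistic in Lemma 1(b) is $\Psi(\hat\mu_m)$, with $\varepsilon,v\lesssim1/m$. The upper bound follows from Proposition 7 with $\iota=1$, because $(nm)^{-c/(c+1)}\le n^{-1}+m^{-2c/(c+1)}$.

For the lower bound, Theorem 2(a) gives the first term, which dominates when $m>n$. So assume $m\le n$.

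*Construction.* Choose $x_0,x_1$ with $k_{x_0},k_{x_1}$ linearly independent. Put $d=k_{x_1}-k_{x_0}$ and $u=k_{x_0}+s_0d$. For some $s_0\in\{1/3,2/3\}$ we have $\langle u,d\rangle\ne0$. After exchanging $x_0$ and $x_1$ if necessary, $\langle u,d\rangle>0$.

Let $\delta=m^{-1/(c+1)}$. Then $\delta^2\ge1/m$, and $\delta\le1/6$ for large $m$. With $S$ a uniform sign, let $P$ put mass $s_0+\delta S$ on $x_1$ and the rest on $x_0$. Then
$$
\mu_P=u+\delta Sd,\qquad T=u\otimes u+\delta^2d\otimes d .
$$
Let $e\in\operatorname{span}(u,d)$ satisfy $\langle e,u\rangle=0$ and $\langle e,d\rangle=1$. Set
$$
w_*=a(u+\delta^{c-1}e),\qquad Y=\langle w_*,\mu_P\rangle .
$$
On this span, $u\otimes u\preceq T\preceq I$ and $T\succeq\delta^2/C$. Therefore $\|T^{-(c-1)/2}u\|\le\|T^{-1/2}u\|\le1$ and $\|T^{-(c-1)/2}\delta^{c-1}e\|\lesssim1$. For a small constant $a>0$, the law belongs to $\mathcal P(b,c)$ and $|f_\rho|\le M/2$.

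*An event of constant probability.* The empirical embedding of bag $i$ is $\hat u_i=u+z_id$, where $z_i=\delta S_i+\eta_i$ and $\eta_i$ is a centered binomial proportion given $S_i$. We have $1/(8m)\le\mathbb E\eta_i^2\le1/(4m)$ and $\mathbb E\eta_i^4\le m^{-2}$. Consequently,
$$
\mathbb E[z_i\eta_i]\ge\frac1{8m},\qquad\mathbb E[z_i^2\eta_i^2]\le\frac{3\delta^2}m,\qquad\mathbb Ez_i^2\le2\delta^2 .
$$
Consider the event
$$
\frac1n\sum_iz_i\eta_i\ge\frac1{16m},\qquad\frac1n\sum_iz_i^2\le8\delta^2.\tag{10}
$$
By the inequalities of Chebyshev and Markov, its probability is at least $3/4-768\delta^2m/n$. This is at least $1/2$ for large $m$.

*The normal equations.* Fix any $\lambda>0$ and put $\Delta=w_*-\hat w$. The inner product of the normal equations with $e$ gives
$$
\frac1n\sum_iz_i\langle\Delta,\hat u_i\rangle+\lambda\langle\Delta,e\rangle=\langle w_*,d\rangle\,\frac1n\sum_iz_i\eta_i+\lambda\langle w_*,e\rangle .
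$$
On the event (10), the right side is at least a constant times
$$
m^{-1}+\lambda\delta^{c-1}=\delta^{c-1}(\delta^2+\lambda).
$$
Let $\ell^2=\langle\Delta,u\rangle^2+\delta^2\langle\Delta,d\rangle^2$ be the excess risk before clipping. Then $|\langle\Delta,\hat u_i\rangle|\le\ell(1+|z_i|/\delta)$ and $|\langle\Delta,e\rangle|\lesssim\ell/\delta$. On (10), the left side is therefore $O(\ell(\delta^2+\lambda)/\delta)$.

Thus $\ell\gtrsim\delta^c$ on (10), simultaneously for all $\lambda>0$. At one of the two support points, the unclipped error is at least $\ell$, so the clipped error is at least $\min\{\ell,M/2\}$. The expected excess risk is therefore $\gtrsim\delta^{2c}=m^{-2c/(c+1)}$. ∎

## Appendix C. Table of Notation

| Symbol | Meaning |
|---|---|
| $n,\ m$ | number of bags and points per bag |
| $k,\ H,\ \mu_P$ | inner kernel, its RKHS, and mean embedding |
| $K,\ \Psi,\ \mathcal H$ | outer kernel, feature map, and feature space |
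| $b,\ c,\ h$ | eigenvalue decay, source smoothness, and smoothness of $\Psi$ |
| $Z,\ \varepsilon,\ v$ | feature estimate and bounds on its bias and variance |
| $T,\ \hat T$ | feature covariance and its estimate |
| $\mathfrak R_{n,m},\ \mathfrak r_{n,m}$ | minimax risk and two-term rate |
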